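\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}{Conjecture}
\newcommand{\I}{\mathcal I}

\begin{document}

\title{A short proof of the sharp log-concavity inequality\\ for chromatic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P_G(x)$ be the chromatic polynomial of a graph $G$ with $n\ge1$ vertices. Settling a conjecture of Dong, Koh and Teo, Zhang and Dong recently showed that $P_G(x)^2\ge P_G(x-1)P_G(x+1)$ for every real $x\ge n-1$, and determined the case of equality. We give a short, self-contained proof of their theorem, including the case of equality. It rests on one observation: if $c$ is at least the number of non-neighbors of a vertex $v$, then $cP_{G-v}(x)-P_G(x)$ has an expansion over independent sets with just one negative coefficient. The argument also shows that $P_G(x+1)/P_G(x)$ is nonincreasing on the whole interval $(n-1,\infty)$.
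\end{abstract}

\smallskip
\noindent\textbf{Keywords:} chromatic polynomial, log-concavity, independent set

\smallskip
\noindent\textbf{Mathematics Subject Classification: 05C31, 05C15}

\section{Introduction}\label{sec:intro}

All graphs in this note are finite and simple. For a graph $G$ with vertex set $V(G)$, we write $d(v)$ for the degree of a vertex $v$, and $G-S$ for the graph left after deleting a set $S$ of vertices. The family of independent sets of $G$, the empty set included, is denoted by $\I(G)$. As usual, $K_n$ is the complete graph of order $n$, and $(x)_k=x(x-1)\cdots(x-k+1)$, with $(x)_0=1$.

The \emph{chromatic polynomial} $P_G(x)$, which goes back to Birkhoff~\cite{Birkhoff}, is the polynomial whose value at each positive integer $k$ is the number of proper colorings of $G$ with colors $1,\dots,k$. The graph with no vertices has chromatic polynomial $1$, and we count it as an induced subgraph of every graph.

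Huh~\cite{Huh} proved that the absolute values of the coefficients of $P_G(x)$ are log-concave. The analogous statement for the values of $P_G(x)$ was put forward by Welsh (see~\cite{Seymour}) and, independently, by Brenti~\cite{Brenti}.

\begin{conjecture}\label{conj:W}
Every graph $G$ satisfies $P_G(k)^2\ge P_G(k-1)P_G(k+1)$ at all positive integers $k$.
\end{conjecture}

Seymour~\cite{Seymour} found counterexamples with $k=6$. On the positive side, Fadnavis~\cite{Fadnavis} used bounds on chromatic roots to obtain the inequality for $k>C\Delta+1$, where $\Delta$ is the maximum degree and $C<10$ is a constant. Dong, Koh and Teo suggested a threshold that depends only on the order.

\begin{conjecture}[\cite{DKT}]\label{conj:DKT}
Every graph $G$ of order $n$ satisfies $P_G(x)^2\ge P_G(x-1)P_G(x+1)$ at all real $x\ge n$.
\end{conjecture}

Zhang and Dong recently proved Conjecture~\ref{conj:DKT} with the optimal threshold. Our purpose is to give a simpler proof of their result.

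\begin{theorem}[\cite{ZD}]\label{main}
If $G$ is a graph of order $n\ge1$ and $x\ge n-1$ is real, then
\begin{equation}\label{eq:main}
P_G(x)^2\ge P_G(x-1)P_G(x+1).
\end{equation}
The two sides are equal exactly when $n\ge2$, $G\cong K_n$ and $x=n-1$.
\end{theorem}

\noindent\textbf{Remark.}
As observed in~\cite{ZD}, the threshold cannot be lowered for any $n\ge2$. For $G=K_n$, the left side of \eqref{eq:main} minus the right side is $n(x)_{n-1}(x-1)_{n-1}$, which is negative for $n-2<x<n-1$.

\medskip
The proof in~\cite{ZD} is the only earlier one that we know. We take from it the plan of comparing $G$ with its induced subgraphs by induction, and the three elementary facts in Lemma~\ref{lem:basic}. In~\cite{ZD}, the inductive step is carried out through identities and estimates for several auxiliary functions built from products and quotients of chromatic polynomials. Complete graphs are treated separately, and strictness is deduced from a further bound involving the clique number.

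We replace the computation in the inductive step by one linear expansion, \eqref{eq:Q}, in which only the empty set has a negative coefficient. The step then takes the single line \eqref{eq:step}, for all graphs alike, and the case of equality needs no additional estimate. The principle that one sign change in the coefficients allows only one sign change in the sum is classical, being familiar from Descartes' rule of signs and from total positivity~\cite{Karlin}.

Section~\ref{sec:pre} collects the counting facts, Section~\ref{sec:key} contains the key lemma, and Section~\ref{sec:proof} deduces Theorem~\ref{main}. We close with a question in Section~\ref{sec:further}.

\section{Preliminaries}\label{sec:pre}

For a graph $G$ of order $n$, let $\Pi(G)$ be the set of partitions of $V(G)$ into nonempty independent sets. Grouping colorings by their color classes gives the standard formula $P_G(x)=\sum_{\pi\in\Pi(G)}(x)_{|\pi|}$ (see~\cite{Read}). In particular,
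\begin{equation}\label{eq:pos}
P_G(x)>0\qquad\text{for all real }x>n-1.
\end{equation}
The next three facts appear in \cite[Lemmas~2 and~4]{ZD}. For (iii) we use a more direct count.

\begin{lemma}\label{lem:basic}
Let $v$ be a vertex of a graph $G$ of order $n$, and let $x$ be real. Then
\begin{enumerate}
\item[\textup{(i)}] $\displaystyle P_G(x)=\sum_{I\in\I(G)}P_{G-I}(x-1)$;
\item[\textup{(ii)}] $\displaystyle P_G(x)=x\sum_{I\in\I(G),\ v\in I}P_{G-I}(x-1)$;
\item[\textup{(iii)}] $P_G(x)\ge (x-d(v))P_{G-v}(x)$, provided that $x\ge n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $x\ge2$ be an integer. Sorting the proper $x$-colorings by the set $I$ of vertices with color $x$ gives (i). Sorting them by the color of $v$ and the set $I$ of vertices with that color gives (ii). Counting the ways to extend each coloring of $G-v$ to $v$ gives
\[
P_G(x)=\sum_{\pi\in\Pi(G-v)}(x-s(\pi))\,(x)_{|\pi|},
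\]
where $s(\pi)$ is the number of parts of $\pi$ containing a neighbor of $v$. These three polynomial identities therefore hold for all real $x$. The last one implies (iii), because $s(\pi)\le d(v)$ and $(x)_{|\pi|}\ge0$ for $x\ge n-1$.
\end{proof}

\section{Key lemma}\label{sec:key}

The case $a=b-1$ of the following lemma corresponds to \cite[Lemma~5]{ZD}.

\begin{lemma}\label{lem:key}
Let $G$ be a graph of order $n\ge1$, and let $a,b$ be real numbers with $n-2\le a<b$ and $b>n-1$. Then every induced subgraph $F$ of $G$ satisfies
\[
\frac{P_G(a)}{P_G(b)}\le\frac{P_F(a)}{P_F(b)}.
\]
\end{lemma}

\begin{proof}
All denominators in the statement and below are positive by \eqref{eq:pos}. We use induction on $n$. For $n=1$, the only thing to check is $a/b\le1$.

Let $n\ge2$. Each proper induced subgraph of $G$ is an induced subgraph of $H=G-v$ for some vertex $v$, so by the induction hypothesis it is enough to treat $F=H$. Put
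\[
c=\frac{P_G(b)}{P_H(b)}\qquad\text{and}\qquad Q(x)=cP_H(x)-P_G(x).
\]
Then $Q(b)=0$, and the inequality to be proved is $Q(a)\ge0$.

Let $T$ be the set of vertices of $H$ not adjacent to $v$. By Lemma~\ref{lem:basic}(iii),
\[
c\ge b-d(v)>n-1-d(v)=|T|.
\]
So we can give the vertices of $H$ nonnegative weights with sum $c$ such that every vertex of $T$ has weight at least $1$. Write $w(I)$ for the total weight of a set $I$. Apply Lemma~\ref{lem:basic}(ii) to $H$ at each of its vertices and take the weighted sum, and also apply it to $G$ at $v$. This gives
\[
cP_H(x)=x\sum_{I\in\I(H)}w(I)P_{H-I}(x-1),
\qquad
P_G(x)=x\sum_{I\in\I(H),\ I\subseteq T}P_{H-I}(x-1).
\]
Subtracting, we obtain
\begin{equation}\label{eq:Q}
Q(x)=x\sum_{I\in\I(H)}\gamma_IP_{H-I}(x-1),
\qquad\text{where }\gamma_I\ge0\text{ for every }I\ne\emptyset;
\end{equation}
indeed, $\gamma_I$ is $w(I)-1$ if $I\subseteq T$, and $w(I)$ otherwise.

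Set $\rho=P_H(a-1)/P_H(b-1)$. The induction hypothesis for $H$ and the pair $(a-1,b-1)$ says that $P_{H-I}(a-1)\ge\rho P_{H-I}(b-1)$. For $I=\emptyset$ this is an equality, so it may be multiplied by $\gamma_I$ for every $I\in\I(H)$. Since $a\ge n-2\ge0$, we conclude from \eqref{eq:Q} that
\begin{equation}\label{eq:step}
Q(a)\ge a\rho\sum_{I\in\I(H)}\gamma_IP_{H-I}(b-1)=\frac{a\rho}{b}\,Q(b)=0,
\end{equation}
as required.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $x>n-1$ and $I\in\I(G)$, Lemma~\ref{lem:key} with $(a,b)=(x-1,x)$ gives
\begin{equation}\label{eq:term}
P_G(x)P_{G-I}(x-1)\ge P_G(x-1)P_{G-I}(x).
\end{equation}
By continuity, this remains true at $x=n-1$. By Lemma~\ref{lem:basic}(i), the sum of \eqref{eq:term} over all $I\in\I(G)$ is \eqref{eq:main}.

Suppose that \eqref{eq:main} is an equality. Then so is \eqref{eq:term} for every $I$. Multiply these equalities by $x(x+1)$ and sum only over the sets $I$ containing a fixed vertex. By Lemma~\ref{lem:basic}(ii),
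\[
(x+1)P_G(x)^2=xP_G(x-1)P_G(x+1)=xP_G(x)^2.
\]
Thus $P_G(x)=0$, and $x=n-1$ by \eqref{eq:pos}. We have $n\ge2$, since for $n=1$ the two sides of \eqref{eq:main} are $x^2$ and $x^2-1$. As $G$ has no proper $(n-1)$-coloring, it is complete. Conversely, if $G\cong K_n$ with $n\ge2$, then $P_G(n-1)=P_G(n-2)=0$, so both sides of \eqref{eq:main} vanish at $x=n-1$.
\end{proof}

\section{Further problems}\label{sec:further}

The numbers $a$ and $b$ in Lemma~\ref{lem:key} need not differ by $1$, so the lemma shows that $P_F(x)/P_G(x)$ is nonincreasing on $(n-1,\infty)$ for every induced subgraph $F$ of $G$. Hence
\[
\frac{P_G(x+1)}{P_G(x)}=\sum_{I\in\I(G)}\frac{P_{G-I}(x)}{P_G(x)}
\]
is nonincreasing on this interval, whereas \eqref{eq:main} compares its values only at points one unit apart. This monotonicity would in turn follow from a positive answer to the next question, which we leave open.

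\begin{problem}
Is $\log P_G(x)$ a concave function on $(n-1,\infty)$ for every graph $G$ of order $n$?
\end{problem}

\medskip
\noindent\textbf{Declaration on the use of AI:}
This note was written by an AI system.

\end{document}
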